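\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Degree sums, degree sequences, and transversal cycles in bipartite graph families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A balanced bipartite graph on $2n$ vertices satisfies the \emph{Moon--Moser condition} if any two nonadjacent vertices in different color classes have degree sum at least $n+1$. We prove that for $n\ge4$, any $2n$ such graphs with a common bipartition contain a cycle of each even length $4\le\ell\le 2n$ whose edges come from distinct graphs. For $\ell\ge 6$, the cycle can be chosen through any given vertex. This replaces the minimum degree hypothesis in a theorem of Bradshaw by the best possible degree sum hypothesis. We also show that any $2n+2$ graphs satisfying Chv\'atal's bipartite degree sequence condition contain a Hamiltonian cycle whose edges come from distinct graphs. More generally, we show this for any $m+2$ graphs on $m$ common vertices that satisfy Chv\'atal's condition, which proves a conjecture of Li, Li, Wang and Wei up to two additional graphs.
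\end{abstract}
\maketitle

\section{Introduction}
The classical sufficient conditions for a Hamiltonian cycle come in three levels of generality: Dirac \cite{Dirac} bounds the minimum degree, Ore \cite{Ore} bounds degree sums, and P\'osa \cite{Posa} and Chv\'atal \cite{Chvatal} restrict the degree sequence. A graph with degrees $d_1\le\dots\le d_m$ satisfies \emph{Chv\'atal's condition} if $d_j\le j$ implies $d_{m-j}\ge m-j$ whenever $1\le j<\frac m2$.

The same three levels appear for bipartite graphs. Let $G$ be a bipartite graph whose color classes consist of $n$ red and $n$ blue vertices. We say that $G$ satisfies the \emph{Moon--Moser condition} if
\begin{equation}\label{MM}\tag{MM}
d(x)+d(y)\ge n+1\quad\text{for every red $x$ and blue $y$ with }xy\notin E(G).
\end{equation}
If the red degrees are $\alpha_1\le\dots\le\alpha_n$ and the blue degrees are $\beta_1\le\dots\le\beta_n$, then $G$ satisfies the \emph{bipartite Chv\'atal condition} if
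\begin{equation}\label{BC}\tag{BC}
\alpha_j\le j\quad\text{implies}\quad \beta_{n-j}\ge n-j+1\qquad(1\le j<n).
\end{equation}
Condition \eqref{MM} implies \eqref{BC}. Moon and Moser \cite{Moon} and Chv\'atal \cite{Chvatal} showed that these conditions force a Hamiltonian cycle. Schmeichel and Mitchem \cite{Schmeichel} showed that they force more.

\begin{theorem}[\cite{Schmeichel}]\label{thmSM}
If $n\ge 4$ and $G$ satisfies \eqref{BC}, then $G$ is \emph{bipancyclic}; that is, $G$ has a cycle of every even length from $4$ to $2n$.
\end{theorem}

We study these conditions for graph transversals. Let $\mathcal G=\{G_1,\dots,G_s\}$ be a family of graphs, not necessarily distinct, on one vertex set $X$. A set $E$ of edges is a \emph{partial transversal} on $\mathcal G$ if some injection $\phi:E\to[s]$ satisfies $e\in E(G_{\phi(e)})$ for all $e\in E$. It is a \emph{transversal} if also $|E|=s$. For brevity, a cycle whose edges form a partial transversal will be called \emph{rainbow}. We call $\mathcal G$ a \emph{bipartite family of order $2n$} if $X$ consists of $n$ red and $n$ blue vertices and every edge of every $G_i$ joins a red vertex to a blue vertex.

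Joos and Kim \cite{Joos} extended Dirac's theorem to transversals, and Bradshaw \cite{Bradshaw} proved the bipartite counterpart.

\begin{theorem}[\cite{Bradshaw}]\label{thmBradshaw}
Let $\mathcal G=\{G_1,\dots,G_{2n}\}$ be a bipartite family of order $2n$, with $n\ge2$. Suppose that in each $G_i$, all red degrees exceed $\frac n2$ and all blue degrees are at least $\frac n2$. Then $\mathcal G$ has a rainbow Hamiltonian cycle. If $n\ge4$, then $\mathcal G$ has a rainbow cycle of every even length from $4$ to $2n$.
\end{theorem}

Bradshaw asked whether the conditions on degree sums and degree sequences also have transversal versions. For bipartite families, later work has concerned other hypotheses. Hu, Li, Li and Xu \cite{Hu} showed that if $n\ge 4$ and all degrees are at least $\frac{n+1}2$, then every vertex lies on rainbow cycles of all even lengths from $4$ to $2n$. Ma, You and Zhang \cite{MYZ} gave minimum degree conditions for Hamiltonian paths, and You, Zhang and Zhao \cite{YZZ} gave edge and spectral conditions for bipancyclicity.

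For general graphs, the transversal version of Ore's theorem was recently proved by Li, Li, Wang and Wei \cite{LLWW}, by Zhang and You \cite{ZY}, and by Ma, Guo, Liu and Hong \cite{MGLH}, who also obtained pancyclicity. These results do not cover \eqref{MM}, since a balanced bipartite graph satisfies Ore's condition only when it is complete bipartite. Li, Li, Wang and Wei \cite[Conjecture 3.1]{LLWW} conjectured that $m$ graphs on $m$ common vertices, each satisfying Chv\'atal's condition, have a rainbow Hamiltonian cycle. They proposed the case of P\'osa's condition as a first step.

Our first two theorems answer Bradshaw's question for degree sums in bipartite families.

\begin{theorem}\label{thmHam}
Let $n\ge2$, and let $\mathcal G=\{G_1,\dots,G_{2n}\}$ be a bipartite family of order $2n$ in which each $G_i$ satisfies \eqref{MM}. Then $\mathcal G$ has a rainbow Hamiltonian cycle.
\end{theorem}

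\begin{theorem}\label{thmPan}
Let $n\ge4$, and let $\mathcal G=\{G_1,\dots,G_{2n}\}$ be a bipartite family of order $2n$ in which each $G_i$ satisfies \eqref{MM}. Then $\mathcal G$ has a rainbow cycle of every even length from $4$ to $2n$. Moreover,
\begin{itemize}
\item every vertex lies on a rainbow cycle of every even length from $6$ to $2n$;
\item every vertex whose degree exceeds $\frac n2$ in at least three of the graphs lies on a rainbow $4$-cycle.
\end{itemize}
\end{theorem}

These theorems contain Theorem \ref{thmBradshaw} and the result of \cite{Hu} quoted above. The hypothesis is imposed on each graph separately, so every vertex may have degree two in some member of the family.

The theorems are sharp in three respects, each shown by $2n$ copies of one graph. The disjoint union of $K_{k,k}$ and $K_{n-k,n-k}$ shows that $n+1$ cannot be replaced by $n$ in \eqref{MM}. The $6$-cycle shows that $n\ge4$ is needed in Theorem \ref{thmPan}. Finally, subdividing one edge of $K_{n-1,n-1}$ twice gives a graph that satisfies \eqref{MM} and has a vertex on no $4$-cycle.

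For degree sequences, we obtain a Hamiltonian cycle under the exact condition \eqref{BC}, at the cost of two additional graphs.

\begin{theorem}\label{thmBC}
Let $n\ge2$, and let $\mathcal G=\{G_1,\dots,G_{2n+2}\}$ be a bipartite family of order $2n$ in which each $G_i$ satisfies \eqref{BC}. Then $\mathcal G$ has a rainbow Hamiltonian cycle.
\end{theorem}

We deduce Theorem \ref{thmBC} from a theorem for general graphs, which is the conjecture of \cite{LLWW} with $m+2$ graphs in place of $m$.

\begin{theorem}\label{thmChvatal}
Let $m\ge3$, and let $\mathcal G=\{G_1,\dots,G_{m+2}\}$ be a family of graphs on a common set of $m$ vertices, each satisfying Chv\'atal's condition. Then $\mathcal G$ has a rainbow Hamiltonian cycle.
\end{theorem}

In both theorems, the graphs may have different degree sequences and may order the vertices by degree in different ways. We have not been able to remove the two additional graphs.

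Our proof of Theorem \ref{thmHam} adapts the method of flexible pairs from \cite{LLWW}. The idea of proving Theorem \ref{thmPan} by repeatedly shortening a rainbow cycle comes from \cite{MGLH}. That paper averages over all positions on the cycle, whereas we use only four positions, which lets us keep a given vertex. The proof of Theorem \ref{thmChvatal} uses the rotations of P\'osa \cite{Posa} and, as in the closure method of Bondy and Chv\'atal \cite{BC}, allows a cycle to contain nonedges. Its new ingredient is a ranking of these nonedges under which one may be exchanged for arbitrarily many of higher rank.

Throughout, we call the indices of the graphs \emph{labels}, and we write $d_i(v)$ and $N_i(v)$ for the degree and neighborhood of $v$ in $G_i$. A pair of vertices $e$ \emph{admits} the label $i$ if $e\in E(G_i)$. We put $\chi_i(e)=1$ in this case and $\chi_i(e)=0$ otherwise. On an oriented cycle, $u^+$ denotes the successor of $u$.

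\section{A Hamiltonian transversal: Proof of Theorem \ref{thmHam}}
Suppose that $\mathcal G$ is a counterexample. Adding edges between the color classes preserves \eqref{MM}, so we may assume that adding any such edge to any $G_i$ creates a rainbow Hamiltonian cycle.

In this section, a \emph{pair} consists of a red and a blue vertex, and a \emph{cycle} is a Hamiltonian cycle of the complete bipartite graph on $X$. When we \emph{label} a set of pairs, we give them distinct labels that they admit. For a pair $e=xy$, we write $s_i(e)=d_i(x)+d_i(y)$. Thus $s_i(e)\ge n+1$ whenever $e$ does not admit $i$.

Orient a cycle $Q$. Two of its edges $e=uu^+$ and $q=ww^+$ are \emph{opposite} if $u$ and $w$ have different colors. To \emph{switch} them is to replace them by the unlabeled edges $f=uw$ and $g=u^+w^+$, keeping all other labels. The result is again a cycle. This includes the case in which $e$ and $q$ share a vertex, where $\{f,g\}=\{e,q\}$. As $q$ runs over the $n$ edges opposite to $e$, each of $w$ and $w^+$ runs over a color class. Hence, for every label $i$,
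\begin{equation}\label{eqSwitch}
\sum_{q\text{ opposite to }e}\bigl(\chi_i(f)+\chi_i(g)\bigr)=s_i(e).
\end{equation}

The following definition and Claims \ref{clClose}, \ref{clGrow} and \ref{clTwo} are bipartite versions of those in \cite{LLWW}. Let $P$ be a nonempty set of pairs and $I$ a set of $|P|-1$ labels. We call $(P,I)$ \emph{flexible} if, for every $p\in P$, the set $P\setminus\{p\}$ can be labeled with $I$. Let $J(P,I)$ be the set of labels outside $I$ that are admitted by some pair in $P$. For each $j\in J(P,I)$, the whole of $P$ can be labeled with $I\cup\{j\}$.

Consider a cycle containing $P$ in which some edges are labeled, using no label of $I$. It is a \emph{closed frame} for $(P,I)$ if its unlabeled edges are exactly those of $P$. It is an \emph{open frame} if its unlabeled edges are those of $P$ and one more, called the \emph{gap}. A label is \emph{spare} if it neither lies in $I$ nor appears on the frame. A closed frame has one spare label, and an open frame has two. As $\mathcal G$ is a counterexample,
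\begin{equation}\label{eqSpare}
\text{the spare label of a closed frame for a flexible $(P,I)$ is not in }J(P,I).
\end{equation}

\begin{claim}\label{clClose}
Let $(P,I)$ be flexible and have an open frame with gap $e$ and spare labels $a,b$.
\begin{enumerate}
\item If $s_a(e)+s_b(e)>2n$, then $e$ can be switched with an edge $q$ whose label is not in $J(P,I)$, in such a way that the new edges satisfy $\chi_a(f)+\chi_b(f)+\chi_a(g)+\chi_b(g)\ge3$.
\item In any case, $(P,I)$ has a closed frame.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $s_a(e)+s_b(e)>2n$. By \eqref{eqSwitch}, some edge $q$ opposite to $e$ gives the inequality in (1). Switch $e$ and $q$, and label $f$ and $g$ with $a$ and $b$ in a suitable order. If $q\in P$, then labeling $P\setminus\{q\}$ with $I$ gives a rainbow Hamiltonian cycle. So $q$ had a label, and this label is now the spare label of a closed frame. By \eqref{eqSpare}, it is not in $J(P,I)$. This proves (1), and it proves (2) when $s_a(e)+s_b(e)>2n$. Otherwise $e$ admits $a$ or $b$ by \eqref{MM}, and labeling $e$ gives a closed frame.
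\end{proof}

\begin{claim}\label{clStart}
Some flexible $(P,I)$ with $|J(P,I)|>n$ has an open frame.
\end{claim}
\begin{proof}
Let $t_i$ be the number of pairs that do not admit $i$. Summing \eqref{MM} over these pairs gives
$$(n+1)t_i\le\sum_{v\in X}d_i(v)\bigl(n-d_i(v)\bigr)\le\frac{n^3}{2},$$
so $t_i<\frac{n^2}2$. By averaging, some pair admits more than $n$ labels. Call such pairs \emph{rich}, and call a pair \emph{deficient} if there is a label that it does not admit. Deficient pairs exist because $\mathcal G$ is a counterexample, and every pair is rich or deficient. Since $K_{n,n}$ is connected, some vertex $u$ lies both in a rich pair $p=uw$ and in a deficient pair $e=uu'$, possibly with $p=e$.

By the maximality of $\mathcal G$, there is a cycle through $e$ in which all edges other than $e$ are labeled. Orient it so that $u'=u^+$, and switch $e$ with $ww^+$. The new cycle has exactly two unlabeled edges, one of which is $p$. It is therefore an open frame for $(\{p\},\emptyset)$, and $|J(\{p\},\emptyset)|>n$.
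\end{proof}

From now on, we fix $(P,I)$ as in Claim \ref{clStart} with $|P|$ as large as possible. We write $J=J(P,I)$, and frames are frames for $(P,I)$ unless we say otherwise.

\begin{claim}\label{clGrow}
If $a\in J$ is spare in an open frame, then every labeled edge of that frame that admits $a$ has its label in $J$.
\end{claim}
\begin{proof}
Suppose that an edge $p$ admits $a$ and has a label $h\notin J$. Let $P'=P\cup\{p\}$ and $I'=I\cup\{a\}$. We can label $P'\setminus\{p\}=P$ with $I'$, because $a\in J$. For $p'\in P$, we can label $P'\setminus\{p'\}$ by giving $a$ to $p$ and using $I$ on the rest. So $(P',I')$ is flexible. The set $J(P',I')$ contains $(J\setminus\{a\})\cup\{h\}$, so it has more than $n$ elements. Erasing the label of $p$ gives an open frame for $(P',I')$, contrary to the choice of $P$.
\end{proof}

\begin{claim}\label{clTwo}
No open frame has both of its spare labels in $J$.
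\end{claim}
\begin{proof}
We first show that
\begin{equation}\label{eqLight}
\text{if an open frame has gap $e$ and spare labels $a\in J$ and $h\notin J$, then }s_a(e)\le n.
\end{equation}
By \eqref{eqSpare}, the gap $e$ does not admit $h$, so $s_h(e)\ge n+1$. If $s_a(e)>n$, then Claim \ref{clClose} gives a switch with a labeled edge in which one new edge admits both $a$ and $h$. Label this edge $h$, and let the other new edge be the gap. The label $a$ is still spare, which contradicts Claim \ref{clGrow}. This proves \eqref{eqLight}.

Now suppose that an open frame has gap $e$ and spare labels $a,b\in J$. By \eqref{eqSpare}, $e$ admits neither label, so $s_a(e),s_b(e)\ge n+1$. Take the switch given by Claim \ref{clClose}, and let $h\notin J$ be the label of $q$. One of $a,b$, say $b$, is admitted by both $f$ and $g$. By Claim \ref{clGrow}, applied before the switch, $q$ does not admit $a$. Therefore
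$$s_a(f)+s_a(g)=s_a(e)+s_a(q)\ge2n+2,$$
and we may assume that $s_a(g)\ge n+1$. Labeling $f$ with $b$ gives an open frame with gap $g$ and spare labels $a,h$. This contradicts \eqref{eqLight}.
\end{proof}

By Claim \ref{clClose}, there is a closed frame. Orient it, and let $c$ be its spare label. By \eqref{eqSpare}, every label of $J$ appears on the frame. Let $S$ and $T$ be the sets of red and blue vertices $u$, respectively, for which $uu^+$ has a label in $J$. Then $|S|+|T|=|J|>n$, so both sets are nonempty. If $G_c$ had no edge between $S$ and $T$, then any $u\in S$ and $w\in T$ would be nonadjacent in $G_c$ with
$$d_c(u)+d_c(w)\le (n-|T|)+(n-|S|)<n,$$
contrary to \eqref{MM}. Hence $uw\in E(G_c)$ for some $u\in S$ and $w\in T$. Switch $uu^+$ and $ww^+$, and label $uw$ with $c$. We obtain an open frame whose spare labels both lie in $J$, contradicting Claim \ref{clTwo}. \qed

\section{Bipancyclicity: Proof of Theorem \ref{thmPan}}
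Let $\mathcal G$ be as in Theorem \ref{thmPan}. The assertion about lengths from $6$ to $2n$ follows from Theorem \ref{thmHam} and repeated use of the next lemma.

\begin{lemma}\label{lemShort}
Let $4\le r\le n$. If a vertex lies on a rainbow cycle of length $2r$, then it lies on a rainbow cycle of length $2r-2$.
\end{lemma}
\begin{proof}
Let $C=(v_0,v_1,\dots,v_{2r-1},v_0)$ be a rainbow cycle with injection $\phi$, with subscripts taken modulo $2r$. Call a rainbow cycle \emph{short} if it has length $2r-2$ and contains $v_0$. Suppose that there is no short cycle.

For $i\in\{-3,0,3,4\}$, let $L_i$ be the path $(v_{i+3},v_{i+4},\dots,v_{i+2r})$ obtained from $C$ by deleting $v_{i+1}$ and $v_{i+2}$. Since $2r\ge8$, each $L_i$ contains $v_0$. Say that a label is \emph{free for $i$} if $\phi$ does not use it on $L_i$. Let $a$ and $b$ be distinct labels that are free for $i$. The ends of $L_i$ cannot be joined, so
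\begin{equation}\label{eqChord}
\chi_a(v_iv_{i+3})=\chi_b(v_iv_{i+3})=0.
\end{equation}
Furthermore, for each of the $r-1$ values $j=i+3,i+5,\dots,i+2r-1$, we have
\begin{equation}\label{eqCross}
\chi_a(v_iv_j)+\chi_b(v_{i+3}v_{j+1})\le1.
\end{equation}
For the first and last values of $j$, this follows from \eqref{eqChord}. For the others, a violation would let us replace the edge $v_jv_{j+1}$ of $L_i$ by the two edges in \eqref{eqCross} and obtain a short cycle.

Let $o(v)=|N_a(v)\setminus V(C)|+|N_b(v)\setminus V(C)|$. The inequalities \eqref{eqCross} account for every possible neighbor of $v_i$ on $C$ except $v_{i+1}$, and for every possible neighbor of $v_{i+3}$ on $C$ except $v_{i+2}$. We sum them over $j$ and over both orders of $a$ and $b$. Together with \eqref{eqChord} and \eqref{MM}, this gives
$$2n+2\le d_a(v_i)+d_a(v_{i+3})+d_b(v_i)+d_b(v_{i+3})\le 2(r-1)+4+o(v_i)+o(v_{i+3}).$$
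Thus
\begin{equation}\label{eqOut}
o(v_i)+o(v_{i+3})\ge2(n-r),
\end{equation}
and if equality holds in \eqref{eqOut}, then equality holds in \eqref{eqCross} for every $j$.

Consider the cycle
$$C'=(v_0,v_1,v_2,v_3,v_{2r-2},v_{2r-3},\dots,v_5,v_0).$$
It has length $2r-2$, and all of its edges other than $v_0v_5$ and $v_3v_{-2}$ belong to $C$. We will find distinct labels $a,b$, free for $0$, with the following properties:
\begin{itemize}
\item[(A)] equality holds in \eqref{eqCross} for $i=0$ and every $j$;
\item[(B)] $\chi_a(v_0v_{-3})=0$ and $\chi_b(v_3v_6)=0$;
\item[(C)] the common edges of $C$ and $C'$ form a partial transversal that uses neither $a$ nor $b$.
\end{itemize}
This suffices. Indeed, (A) with $j=5$ and $j=2r-3$, together with (B), shows that $v_0v_5$ admits $a$ and that $v_3v_{-2}$ admits $b$. Then (C) makes $C'$ a short cycle, a contradiction.

\medskip\noindent\textbf{Case 1:} $r<n$.

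Let $a$ and $b$ be two labels not used on $C$. They are free for every $i$, so (C) is clear and (B) follows from \eqref{eqChord}. Let $i\in\{0,3\}$. No vertex $z\notin V(C)$ is joined to one of $v_i,v_{i+4}$ in $G_a$ and to the other in $G_b$, since replacing $v_{i+1},v_{i+2},v_{i+3}$ by $z$ would give a short cycle. Each color class has $n-r$ vertices outside $C$, so $o(v_i)+o(v_{i+4})\le2(n-r)$. Consequently,
$$\bigl(o(v_0)+o(v_3)\bigr)+\bigl(o(v_4)+o(v_7)\bigr)=\bigl(o(v_0)+o(v_4)\bigr)+\bigl(o(v_3)+o(v_7)\bigr)\le4(n-r).$$
By \eqref{eqOut} for $i=0$ and $i=4$, equality holds in \eqref{eqOut} for $i=0$. This gives (A).

\medskip\noindent\textbf{Case 2:} $r=n$.

Now both sides of \eqref{eqOut} are zero. Hence equality holds in \eqref{eqCross} for all $i$ and $j$ and for any two of the three labels that are free for $i$. Let
$$a=\phi(v_0v_1),\qquad b=\phi(v_2v_3),\qquad a'=\phi(v_{-1}v_0),\qquad b'=\phi(v_3v_4).$$
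The labels $a$ and $b$ are free for $0$, and (A) holds.

The label $a'$ is free for $-3$. Equality in \eqref{eqCross} for $i=-3$ and $j=0$, with $a'$ as the second label, shows by \eqref{eqChord} that $v_0v_1$ admits $a'$. After changing the label of $v_0v_1$ to $a'$, the path $L_{-3}$ does not use $a$. Hence $\chi_a(v_0v_{-3})=0$.

Similarly, $b'$ is free for $3$. Equality in \eqref{eqCross} for $i=3$ and $j=2r+2$, with $b'$ as the first label, shows that $v_2v_3$ admits $b'$. After changing the label of $v_2v_3$ to $b'$, the path $L_3$ does not use $b$. Hence $\chi_b(v_3v_6)=0$, and (B) holds.

Finally, neither $v_{-1}v_0$ nor $v_3v_4$ belongs to $C'$, so making both changes of label gives (C).
\end{proof}

It remains to treat cycles of length four. Call a vertex \emph{large in $G_i$} if its degree in $G_i$ exceeds $\frac n2$.

\begin{lemma}\label{lemFour}
Every vertex that is large in at least three of the graphs lies on a rainbow $4$-cycle, and such a vertex exists.
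\end{lemma}
\begin{proof}
Suppose that $v$ is large in $G_1,G_2,G_3$ and lies on no rainbow $4$-cycle. Since $n\ge 4$, we can choose distinct vertices $y_i\in N_i(v)$ for $i=1,2,3$. The three sets $W_i=N_{i+3}(y_i)\setminus\{v\}$ are pairwise disjoint, since a common vertex of two of them would complete a rainbow $4$-cycle through $v$. They are nonempty, since \eqref{MM} forces minimum degree at least two.

Choose $x\in W_2$. A vertex $y\ne y_2$ in $N_1(v)\cap N_4(x)$ would give the rainbow cycle $(v,y,x,y_2,v)$, with labels $1,4,5,2$. Hence $xy_1\notin E(G_4)$ and $d_4(x)\le n+1-d_1(v)$. By \eqref{MM}, we get $d_4(y_1)\ge d_1(v)\ge\frac{n+1}2$, so $|W_1|\ge\frac{n-1}2$. By symmetry, the same bound holds for $W_2$ and $W_3$. Three disjoint sets of this size cannot fit among the $n-1$ other vertices of the color class of $v$. This proves the first assertion.

For the second, we note that each $G_i$ has at least four large vertices. This is clear if a whole color class is large in $G_i$. Otherwise, each class contains a vertex of degree at most $\frac n2$. Such a vertex has at least two nonneighbors in the other class, and these are large by \eqref{MM}. As there are $2n$ graphs and $2n$ vertices, some vertex is large in at least four graphs.
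\end{proof}

This completes the proof of Theorem \ref{thmPan}. \qed

\section{Degree sequences: Proofs of Theorems \ref{thmBC} and \ref{thmChvatal}}
We first prove Theorem \ref{thmChvatal}. Let $X$ be the common vertex set, and suppose that there is no rainbow Hamiltonian cycle. We use Chv\'atal's condition in the following form, which holds for each $G_i$ and each $1\le j<\frac m2$:
\begin{equation}\label{star}\tag{$\star$}
\text{if at least $j$ vertices have degree at most $j$, then at least $j+1$ have degree at least $m-j$.}
\end{equation}
Taking $j=1$, we see that no $G_i$ has an isolated vertex.

A \emph{scheme} is a Hamiltonian cycle $Q$ of the complete graph on $X$, together with an injection $\phi:E(Q)\to[m+2]$. In contrast with Section 2, an edge need not admit its label. Every scheme has two unused labels. The \emph{rank} of an edge $uv$ with label $i$ is $\infty$ if $uv$ admits $i$, and $\max\{d_i(u),d_i(v)\}$ otherwise. By our assumption, every scheme has an edge of finite rank.

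Let $k$ be the largest integer such that some scheme has all ranks at least $k$. Among these schemes, call those with the fewest edges of rank $k$ \emph{optimal}. Every optimal scheme has an edge of rank $k$, and we place no limit on its number of edges of larger finite rank.

Choose an optimal scheme $(Q,\phi)$, an edge $xy$ of rank $k$ whose label $a$ satisfies $d_a(x)=k$, and an unused label $c$, in such a way that
$$l=d_c(y)$$
is as large as possible. Let $h$ be the other unused label. For $b\in\{c,h\}$, let $\bar b$ be the other element of $\{c,h\}$, and let
$$H_b=\{v\in X:d_b(v)>k\}.$$
We will show that neither $H_c$ nor $H_h$ can be the smaller of these two sets.

Orient $Q$ so that $y=x^+$. For $u\ne x$, let $Q_u$ be the Hamiltonian cycle obtained from $Q$ by replacing $xy$ and $uu^+$ with $xu$ and $yu^+$. (If $u=y$ or $u^+=x$, the new edges are the two old ones.) For $b\in\{c,h\}$, we turn $Q_u$ into a scheme $Q_u(b)$ by giving $xu$ the label $a$, giving $yu^+$ the label $b$, and keeping all other labels. The label $\bar b$ is unused in $Q_u(b)$.

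\begin{claim}\label{clRank}
Let $u\ne x$ and $b\in\{c,h\}$. If $yu^+\in E(G_b)$ or $u^+\in H_b$, then $xu\notin E(G_a)$ and $d_{\bar b}(u)\le l$.
\end{claim}
\begin{proof}
In $Q_u(b)$, the edge $yu^+$ has rank greater than $k$, and $xu$ has rank at least $d_a(x)=k$. One of the two deleted edges had rank $k$. Since $Q$ is optimal, $xu$ must have rank exactly $k$, and $Q_u(b)$ is optimal too. In particular, $xu\notin E(G_a)$. The scheme $Q_u(b)$, the edge $xu$ and the label $\bar b$ were candidates in the choice of $l$, so $d_{\bar b}(u)\le l$.
\end{proof}

\begin{claim}\label{clBounds}
For $b\in\{c,h\}$, we have $x,y\notin H_b$ and $|H_b|\le m-k-1$. Moreover, $l\le k$ and $k+l\le m-1$.
\end{claim}
\begin{proof}
If $x$ or $y$ were in $H_b$, then changing the label of $xy$ to $b$ would raise its rank, contrary to optimality. In particular, $l=d_c(y)\le k$.

The set $Z=\{u^+:u\in N_a(x)\}$ has $k$ elements and does not contain $y$. By Claim \ref{clRank}, it is disjoint from $H_b$ and from $N_c(y)$. So $H_b$ and $N_c(y)$ both lie in $X\setminus(Z\cup\{y\})$, which has $m-k-1$ elements.
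\end{proof}

\begin{claim}\label{clLow}
For $b\in\{c,h\}$, at least $|H_b|$ vertices other than $x$ have degree at most $l$ in $G_{\bar b}$. Moreover, $|H_b|>l$.
\end{claim}
\begin{proof}
Since $y\notin H_b$, the predecessors of the vertices of $H_b$ differ from $x$. The first assertion now follows from Claim \ref{clRank}.

By Claim \ref{clBounds}, we have $1\le l<\frac m2$ and $m-l>k$. So \eqref{star} shows that $|H_b|>l$ whenever $G_b$ has at least $l$ vertices of degree at most $l$. By Claim \ref{clRank}, the $l$ predecessors of the vertices of $N_c(y)$ have degree at most $l$ in $G_h$. Hence $|H_h|>l$. By the first assertion, $G_c$ then has more than $l$ vertices of degree at most $l$, so $|H_c|>l$ as well.
\end{proof}

Choose $b\in\{c,h\}$ with $|H_b|\le|H_{\bar b}|$, and let $j=|H_b|$. By Claim \ref{clLow}, $j>l$, and at least $j$ vertices of $X\setminus\{x\}$ have degree at most $l$ in $G_b$. Since $l\le k$, these vertices lie outside $H_b$. The set $H_b$ is also contained in $X\setminus\{x\}$, so $2j\le m-1$. We may therefore apply \eqref{star} to $G_b$ and $j$, and we find $j+1$ vertices of degree at least $m-j$ in $G_b$. By Claim \ref{clBounds}, $m-j>k$, so all of them belong to $H_b$. This contradicts $|H_b|=j$ and proves Theorem \ref{thmChvatal}. \qed

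\medskip
To prove Theorem \ref{thmBC}, we use Chv\'atal's reduction from bipartite to general graphs \cite{Chvatal}. Let $G_i^*$ be obtained from $G_i$ by joining every two blue vertices. Condition \eqref{BC} with $j=n-1$ shows that $G_i$ has no isolated blue vertex, so every blue vertex has degree at least $n$ in $G_i^*$.

Suppose that $1\le j<n$ and that $G_i^*$ has $j$ vertices of degree at most $j$. These vertices are red. By \eqref{BC}, at least $j+1$ blue vertices have degree at least $n-j+1$ in $G_i$, and hence at least $2n-j$ in $G_i^*$. Thus each $G_i^*$ satisfies \eqref{star} with $m=2n$, and Theorem \ref{thmChvatal} gives a rainbow Hamiltonian cycle in $\{G_1^*,\dots,G_{2n+2}^*\}$. The $n$ red vertices are independent, so they meet all $2n$ edges of this cycle. The cycle therefore uses none of the added edges, and it is rainbow in $\mathcal G$. \qed

\section{Conclusion}
Theorems \ref{thmHam} and \ref{thmPan} show that the Moon--Moser condition carries over to transversals with no loss in the degree bound, the number of graphs, or the range of cycle lengths.

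For degree sequences, the natural goal is the full transversal version of Theorem \ref{thmSM}: for $n\ge4$, any $2n$ graphs with a common bipartition that satisfy \eqref{BC} should have a rainbow cycle of every even length from $4$ to $2n$. We have not proved this. Theorem \ref{thmBC} falls short of it in two ways: it uses two additional graphs, and it gives only the Hamiltonian cycle. Our argument needs both unused labels, since it compares the sets $H_c$ and $H_h$. In Section 2, a flexible set of edges takes the place of a missing label, but the exchanges of Section 4 may destroy such a set. A way to combine the two methods might remove the additional graphs from Theorem \ref{thmBC} and settle the conjecture of \cite{LLWW} as well.

\end{document}
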